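\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dd}{\mathrm d}
\newcommand{\gep}{\varepsilon}

\begin{document}

\title[Ising droplets and curve shortening]{Zero-temperature Ising droplets and anisotropic curve shortening: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
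Let $\DD\subset\R^2$ be a convex domain with positive Lipschitz curvature, and start the zero-temperature heat bath dynamics of the planar Ising model from a droplet of ``$-$'' spins of shape $L\DD$. Lacoin, Simenhaus and Toninelli proved that, under diffusive scaling, the droplet follows an anisotropic curve-shortening flow. We give a short and self-contained proof of their theorem, including existence, uniqueness and regularity of the flow. It uses no hydrodynamic limit theorem, and the zero-range process that governs the poles of the droplet does not appear. The outer bound on the droplet comes from one Lyapunov function, the inner bound from counting area, and the flow is obtained as a limit of moving polygons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the order parameter is not conserved, a bounded region of one phase surrounded by another is eroded by surface tension. Lifshitz \cite{Lif} predicted that its boundary moves at a speed proportional to the curvature, so that a region of diameter $L$ survives for a time of order $L^2$. For the Ising model on $\Z^2$ at zero temperature, Spohn \cite{Spohn} made this precise: the normal speed should be the curvature times an explicit function $a(\theta)$ of the normal direction.

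The first rigorous results on droplets concerned their volume and lifetime. Chayes, Schonmann and Swindle \cite{CSS} showed that the volume decreases linearly for a simplified dynamics. For the true dynamics, upper and lower bounds of order $L^2$ on the lifetime were obtained in \cite{FSS} and \cite{CMST}, and the initial drift was computed in \cite{CL}. Spohn's conjecture was proved by Lacoin, Simenhaus and Toninelli, first for convex droplets \cite{LST} and then, building on that case, for smooth non-convex ones \cite{LST2}. A reversible variant of the contour dynamics is treated by entropy methods in \cite{Dag}. At positive temperature, even a polynomial bound on the mixing time with ``$+$'' boundary condition is very recent \cite{GG}.

This paper gives a new proof of the main result of \cite{LST} (Theorem \ref{th:main} below) and of the existence theorem on which its statement rests (Theorem \ref{th:flow}). The main difficulty in \cite{LST} lies at the four \emph{poles}, where the tangent is horizontal or vertical. Between two poles the interface behaves like an exclusion process and solves a heat equation. Near a pole it behaves like a zero-range process with two annihilating species. The original proof establishes a hydrodynamic limit for each process, compares the droplet with them from both sides by freezing spins, and iterates over short time intervals.

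The point of the present proof is that the speed of the poles never has to be computed. View the droplet from one of the four diagonal directions, and replace it by the smallest staircase containing it. For \emph{every} configuration, this staircase is a subsolution of the corner-flip dynamics. The corresponding profile of the deterministic flow solves the heat equation, but only between two poles. Now add a small square to the droplet, in the sense of Minkowski sums. A square inside a strictly convex set cannot reach a pole. Hence the enlarged droplet can only leave the deterministic one at a place where the heat equation holds, and an energy estimate rules this out. This gives the outer bound. The inner bound follows because the two droplets lose area at the same rate.

Several ingredients are borrowed. The corner-flip dynamics and the heat equation in diagonal coordinates are used in \cite{Spohn,LST}. Computing the drift of the area by counting corners goes back to \cite{CSS}, and the pruned dynamics of Section \ref{sec:lower} is that of \cite{CMST}. A one-sided bound is combined with control of an area, in a similar spirit, in Lacoin's work on pinning dynamics \cite{Lac}. That finitely many exceptional directions need not obstruct a comparison principle is familiar from the theory of viscosity solutions \cite{OS,GSS}, which we do not use. For the flow, where \cite{LST} smooths $a(\cdot)$ and builds on \cite{GL}, we use the crystalline approximation (see Gir\~ao \cite{Gir}) and discrete versions of Tso's curvature bound \cite{Tso} and of a gradient bound from \cite{LST}. Everything we need from these works is proved below. We take for granted only textbook facts on convex sets, calculus, ordinary differential equations and finite Markov chains.

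\section{Model and results}

\subsection{The dynamics and the limiting flow}

Each site of $(\Z+\frac12)^2$ carries a spin $\pm$. At rate one, a spin is replaced by the majority value among its four neighbors, ties being broken by a fair coin. Initially the ``$-$'' spins are those in $L\DD$, where $\DD\subset\R^2$ is compact and convex. Let $\mathcal A_L(t)$ be the union of the closed unit squares centered at the ``$-$'' spins at time $t$, and let $\tau_+$ be the first time at which this set is empty. We work with
\[
A_t:=\frac1L\,\mathcal A_L(L^2t).
\]
The rescaled squares, of side $1/L$, are called \emph{cells}, and a \emph{droplet} is a finite union of cells. Thus $(A_t)$ is a Markov chain on droplets, whose generator we denote by $\LL$. A cell flips (enters or leaves the droplet) at rate $0$, $L^2/2$ or $L^2$, according as fewer than two, exactly two, or more than two of its neighbors are in the opposite state. In particular $A_t$ never leaves the smallest axis-parallel rectangle containing $A_0$, so the chain is finite.

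Let $\T=\R/2\pi\Z$ and $v(\theta)=(\cos\theta,\sin\theta)$. The support function of $\DD$ is $h(\theta)=\max_{z\in\DD}z\cdot v(\theta)$. The curvature $k(\theta)$ at the boundary point with outer normal $v(\theta)$ satisfies $h''+h=1/k$. The anisotropic curve-shortening flow is
\begin{equation}\label{eq:flow}
\partial_th(\theta,t)=-a(\theta)k(\theta,t),\qquad
a(\theta)=\frac1{2(|\cos\theta|+|\sin\theta|)^2}.
\end{equation}
The function $a$ is Lipschitz and $\pi/2$-periodic, with $\frac14\le a\le\frac12$ and $\int_\T a=2$.

\subsection{Results}

\begin{theorem}[{\cite[Theorem 2.1]{LST}}]\label{th:flow}
Let $\DD$ be compact and strictly convex, with a positive Lipschitz curvature function, and set $t_f=\Area(\DD)/2$. There is a unique family $(\DD(t))_{0\le t<t_f}$ of compact convex sets with everywhere defined curvature that solves \eqref{eq:flow} and starts from $\DD$. Its curvature is continuous and bounded away from zero on $\T\times[0,t_f)$. For each $T<t_f$, the curvature is bounded and Lipschitz in $\theta$, uniformly in $t\le T$. Moreover
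\begin{equation}\label{eq:area}
\Area(\DD(t))=\Area(\DD)-2t,
\end{equation}
and $\DD(t)$ decreases to a single point $\mathbf x_f$ as $t\uparrow t_f$.
\end{theorem}

Set $\DD(t)=\{\mathbf x_f\}$ for $t\ge t_f$. Let $\B_\delta$ be the closed disc of radius $\delta$ centered at the origin, let $Q_r=[-r,r]^2$, and write
\[
\DD^{(\delta)}(t)=\DD(t)+\B_\delta,\qquad
\DD^{(-\delta)}(t)=\{z:\ z+\B_\delta\subset\DD(t)\}.
\]
We write w.h.p.\ for ``with probability tending to one as $L\to\infty$''.

\begin{theorem}[{\cite[Theorem 2.2]{LST}}]\label{th:main}
Let $\DD$ be as in Theorem \ref{th:flow}. For every $\delta>0$, w.h.p.,
\begin{align}
\DD^{(-\delta)}(t)\subset A_t\subset\DD^{(\delta)}(t)&\qquad\text{for all }0\le t\le t_f+\delta,\label{eq:main1}\\
A_t=\emptyset&\qquad\text{for all }t>t_f+\delta.\label{eq:main2}
\end{align}
Consequently $\tau_+/(L^2\Area(\DD))\to1/2$ in probability.
\end{theorem}

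Curvature bounds will be used through Blaschke's rolling theorem (see \cite[Section 3.2]{Sch}). Let $\mathcal C$ be a compact convex set whose support function $h$ is $C^2$, with $0<\rho\le h''+h\le R$. Then:
\begin{itemize}
\item[(B1)] $\mathcal C$ is a union of discs of radius $\rho$;
\item[(B2)] each point of $\partial\mathcal C$ lies on the boundary of a disc of radius $R$ containing $\mathcal C$.
\end{itemize}
Indeed, $h-\rho$ and $R-h$ satisfy $f''+f\ge0$. They are therefore the support functions of convex sets $E$ and $E'$, with $\mathcal C=E+\B_\rho$ and $\mathcal C+E'=\B_R$.

\subsection{Graphical construction and monotonicity}\label{sec:graph}

Give each cell a Poisson clock of rate $L^2$ and each ring a fair coin, all independent. At a ring the cell follows the majority of its neighbors, and follows the coin in case of a tie. For a given cell and a given coin, this update preserves inclusion between droplets.

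\section{Interface dynamics in diagonal coordinates}\label{sec:local}

For a non-empty compact set $E\subset\R^2$, define its \emph{profile} by
\begin{equation}\label{eq:profile}
H[E](u)=\max_{(x,y)\in E}\min(2x-u,\,2y+u),\qquad u\in\R,
\end{equation}
and set $H[\emptyset]\equiv-\infty$. The profile describes the set of points lying south-west of $E$:
\[
S[E]:=E+(-\infty,0]^2=\{(x,y):\ x+y\le H[E](x-y)\}.
\]
It is $1$-Lipschitz, non-decreasing in $E$, and satisfies $H[E+Q_r]=H[E]+2r$.

For $i=0,1,2,3$, let $H_i[E]$ be the profile of the image of $E$ under the rotation of angle $i\pi/2$. These rotations preserve both the dynamics and \eqref{eq:flow}, so every statement about $H=H_0$ applies to each $H_i$.

\subsection{The random profile and the corner-flip dynamics}

Let $A$ be a non-empty droplet, not necessarily connected. Then $S[A]$ is a staircase of cells, and $H=H[A]$ is piecewise linear with slopes $\pm1$. Its \emph{corners} $c$ form a finite subset of $\Z/L$. Put $\gep_c=+1$ at local minima and $\gep_c=-1$ at local maxima. The slope is $+1$ near $-\infty$ and $-1$ near $+\infty$, so
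\begin{equation}\label{eq:corners}
H''=2\sum_c\gep_c\delta_c,\qquad\sum_c\gep_c=-1.
\end{equation}
Flipping the cell of the staircase at the corner $c$ turns $H$ into $H+\gep_c\Lambda(\cdot-c)$, where
\[
\Lambda(u)=2\,(1/L-|u|)^+,\qquad\int\Lambda=2/L^2.
\]

\begin{lemma}\label{lem:sub}
Let $\Psi$ be a real-valued non-decreasing functional of the profile. For every non-empty droplet $A$, with $H=H[A]$,
\[
\LL\big(\Psi(H[\cdot])\big)(A)\le\frac{L^2}2\sum_c\Big[\Psi\big(H+\gep_c\Lambda(\cdot-c)\big)-\Psi(H)\Big].
\]
\end{lemma}

\begin{proof}
Adding a cell of $S[A]$ to $A$ does not change $H$. A cell outside $S[A]$ has its upper and right neighbors outside $A$. It can thus be added only if its lower and left neighbors are in $A$. In that case it sits at a local minimum $c$, it is added at rate $L^2/2$, and the new profile is $H+\Lambda(\cdot-c)$. Local minima whose cell cannot be added contribute non-negative terms to the right-hand side.

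Removing a cell never increases $H$. The cell under a local maximum $c$ belongs to $A$, while its upper and right neighbors do not. It is therefore removed at rate at least $L^2/2$, and the new profile is at most $H-\Lambda(\cdot-c)$.
\end{proof}

A first consequence is a weak form of the lifetime bound of \cite{FSS}.

\begin{corollary}\label{cor:life}
Start the chain from any droplet contained in an axis-parallel rectangle $\Gamma$. The expected time to reach $\emptyset$ is at most $2\Area(\Gamma)$.
\end{corollary}

\begin{proof}
The chain stays in $\Gamma$. Apply Lemma \ref{lem:sub} to $\Psi=\Area(\Gamma\cap S[A])$, which takes values in $[0,\Area(\Gamma)]$. The bracket equals $-L^{-2}$ at each maximum and is at most $L^{-2}$ at each minimum. By \eqref{eq:corners}, $\LL\Psi\le-1/2$ whenever $A\ne\emptyset$, and Dynkin's formula gives the claim.
\end{proof}

\subsection{The deterministic profile and the heat equation}

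Let $(\DD(t))$ be a flow as in Theorem \ref{th:flow}, let $R$ be an upper bound for $1/k$, and set $F(u,t)=H[\DD(t)](u)$. Let $I(t)$ be the open interval whose endpoints are the values of $x-y$ at the north pole and at the east pole of $\DD(t)$. Define $F_i$ and $I_i(t)$ by rotation.

\begin{lemma}\label{lem:heat}
The function $F$ is $C^1$ on $\R\times[0,t_f)$. On $I(t)$ it is $C^2$ in $u$ and satisfies $\partial_tF=\frac12\partial_u^2F$. To the left of $I(t)$ it equals $u+2\max_{\DD(t)}y$, and to the right it equals $-u+2\max_{\DD(t)}x$.
\end{lemma}

\begin{proof}
For $|p|\le1$ let $N_p=(1-p,1+p)$, a vector of argument $\theta_p=\pi/4+\arctan p$. The minimum in \eqref{eq:profile} equals $\min_{|p|\le1}\{pu+(x,y)\cdot N_p\}$. Since $\DD(t)$ is convex, maximum and minimum can be exchanged:
\[
F(u,t)=\min_{|p|\le1}\{pu+\psi(p,t)\},\qquad\psi(p,t):=|N_p|\,h(\theta_p,t).
\]
We have $|N_p|^2=2(1+p^2)$ and $a(\theta_p)=|N_p|^2/8$. Differentiating, and using $h''+h=1/k$ and \eqref{eq:flow}, we get
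\[
\partial_p^2\psi=\frac4{|N_p|^3k(\theta_p,t)}>0,\qquad
\partial_t\psi=-\frac{|N_p|^3k(\theta_p,t)}8=-\frac1{2\,\partial_p^2\psi}.
\]
The minimizer $p=p(u,t)$ is thus unique and continuous. Hence $F$ is $C^1$, with $\partial_uF=p$ and $\partial_tF=\partial_t\psi(p,t)$.

Now $-\partial_p\psi$ is the value of $x-y$ at the boundary point with normal $N_p$. So $p=1$ to the left of $I(t)$ and $p=-1$ to its right, which gives the last assertion. On $I(t)$ we have $u=-\partial_p\psi(p,t)$, and therefore $\partial_u^2F=-1/\partial_p^2\psi=2\,\partial_tF$.
\end{proof}

\subsection{Squares do not reach the poles}

The next lemma replaces the analysis of the dynamics at the poles. A gap between the four pairs of profiles is automatically larger wherever the heat equation is not available.

\begin{lemma}\label{lem:pole}
Let $E$ be non-empty and compact, $t<t_f$ and $r>0$. Suppose that $H_i[E]\le F_i(\cdot,t)-2r$ on $\R$ for all four $i$. Then $E+Q_r\subset\DD(t)$, and for each $i$,
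\[
H_i[E]\le F_i(\cdot,t)-2r-r^2/R\qquad\text{on }\R\setminus I_i(t).
\]
\end{lemma}

\begin{proof}
For $i=0$ the hypothesis says that $E+Q_r\subset S[\DD(t)]$. Thus $z\cdot v(\theta)\le h(\theta,t)$ for all $z\in E+Q_r$ and $\theta\in[0,\pi/2]$. The other values of $i$ give the other angles, so $E+Q_r\subset\DD(t)$.

In particular $\DD(t)$ contains a horizontal segment of length $2r$ at height $\max_Ey+r$. Let $d$ be the depth of this segment below the north pole. By (B2) at that pole, $r^2\le R^2-(R-d)^2\le2Rd$. For $u$ to the left of $I(t)$ we obtain
\[
H[E](u)\le u+2\max_Ey=F(u,t)-2r-2d\le F(u,t)-2r-r^2/R.
\]
To the right of $I(t)$, use a vertical segment and the east pole.
\end{proof}

\subsection{Organization of the paper}

Section \ref{sec:main} proves Theorem \ref{th:main}, taking Theorem \ref{th:flow} for granted. Section \ref{sec:flow} proves Theorem \ref{th:flow} and is independent of Sections \ref{sec:local} and \ref{sec:main}.

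\section{Proof of Theorem \ref{th:main}: evolution of the droplet}\label{sec:main}

\subsection{Reduction to two inclusions}

\begin{proposition}\label{prop:upper}
For every $\eta>0$, w.h.p.\ $A_t\subset\DD^{(\eta)}(t)$ for all $t\le t_f$.
\end{proposition}

\begin{proposition}\label{prop:lower}
For every $\delta>0$ and $T<t_f$, w.h.p.\ $\DD^{(-\delta)}(t)\subset A_t$ for all $t\le T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main} assuming Propositions \ref{prop:upper} and \ref{prop:lower}]
Take $T<t_f$ such that $\DD(T)$ has diameter less than $\delta$. Then $\DD^{(-\delta)}(t)$ is empty for $t\ge T$, so Proposition \ref{prop:lower} gives the first inclusion in \eqref{eq:main1}.

Let $\eta<\delta/2$. On the event of Proposition \ref{prop:upper}, the second inclusion holds up to time $t_f$, and $A_{t_f}\subset\mathbf x_f+Q_\eta$. The droplet never leaves this square, which is contained in $\mathbf x_f+\B_\delta$, so the second inclusion holds at all times. By the Markov property and Corollary \ref{cor:life},
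\[
\limsup_{L\to\infty}\bbP(A_{t_f+\delta}\ne\emptyset)\le8\eta^2/\delta.
\]
Letting $\eta\to0$ proves \eqref{eq:main2}. Finally, for each $t<t_f$ the set $\DD^{(-\delta)}(t)$ is non-empty when $\delta$ is small. Hence \eqref{eq:main1} and \eqref{eq:main2} give $\tau_+/L^2\to t_f$ in probability.
\end{proof}

\subsection{Upper bound: proof of Proposition \ref{prop:upper}}

We compare $A_t$ with a slightly larger solution of the flow. For $z_0$ in the interior of $\DD$ and $\lambda>1$, the sets
\[
\widetilde\DD(t)=z_0+\lambda\big(\DD(t/\lambda^2)-z_0\big)
\]
solve \eqref{eq:flow} up to time $\lambda^2t_f>t_f$. The map $t\mapsto\DD(t)$ is uniformly continuous on $[0,t_f]$ for the Hausdorff distance. We can therefore fix $\lambda$ so that $\widetilde\DD(t)\subset\DD^{(\eta)}(t)$ for all $t\le t_f$. In this subsection $F_i$, $I_i$ and $R$ refer to $\widetilde\DD$. Fix $r\in(0,R]$ with $\DD+Q_{3r}\subset\widetilde\DD(0)$. For large $L$ we have $A_0\subset\DD+Q_r$, and so
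\begin{equation}\label{eq:init}
H_i[A_0]\le F_i(\cdot,0)-4r.
\end{equation}

\subsubsection{The Lyapunov function}

Let $\ell=r^2/(4R)\le r/4$, and let $w$ be a smooth probability density supported in $[-\ell,\ell]$. Then $|w*H-H|\le\ell$ for every $1$-Lipschitz function $H$. Choose $U$, independent of $L$, so that $\widetilde\DD(0)$ and all states of the chain lie in $\{|x|+|y|\le U-\ell\}$. For a state $A$ and $t\le t_f$, define
\[
Z_i=w*H_i[A]-F_i(\cdot,t)+2r+2\ell,\qquad
\Phi(A,t)=\sum_{i=0}^3\int_{-U}^U(Z_i^+)^2\,\dd u,
\]
with $\Phi(\emptyset,t)=0$. By \eqref{eq:init}, $\Phi(A_0,0)=0$.

Suppose that $A\ne\emptyset$ and $\Phi(A,t)<\ell^3/6$. Each $Z_i$ is $2$-Lipschitz, and is constant on each of $(-\infty,-U]$ and $[U,\infty)$. If it were at least $\ell$ somewhere, we would have $\Phi\ge\int_0^{\ell/2}(\ell-2s)^2\,\dd s=\ell^3/6$. Thus $Z_i<\ell$ on $\R$, which implies $H_i[A]\le F_i(\cdot,t)-2r$ for all $i$. Since $r^2/R=4\ell$, Lemma \ref{lem:pole} gives
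\begin{equation}\label{eq:good}
A\subset\widetilde\DD(t),\qquad\text{and}\qquad Z_i\le-\ell\ \text{ on }\R\setminus I_i(t).
\end{equation}
In particular $Z_i^+$ has compact support in $I_i(t)$, where the heat equation holds.

\subsubsection{The drift}

We claim that there is a constant $C$, independent of $L$, $A$ and $t\le t_f$, such that
\begin{equation}\label{eq:drift}
(\partial_t+\LL)\Phi(A,t)\le C/L\qquad\text{whenever }\Phi(A,t)<\ell^3/6.
\end{equation}
This is clear if $A=\emptyset$. Otherwise it suffices to treat the term $\Phi_0$ with $i=0$. We write $Z=Z_0$ and $H=H[A]$.

The functional $\Phi_0$ is non-decreasing in $H$. Flipping the corner $c$ changes $Z$ by $d_c=\gep_c\,(w*\Lambda)(\cdot-c)$, and $((Z+d_c)^+)^2\le(Z^+)^2+2Z^+d_c+d_c^2$. Lemma \ref{lem:sub} therefore gives
\[
\LL\Phi_0\le\int Z^+\Big(L^2\sum_cd_c\Big)\dd u+\frac{L^2}2\sum_c\int d_c^2\,\dd u.
\]
There are at most $2UL+1$ corners, and $\int d_c^2\le4L^{-4}\int w^2$ by Young's inequality. So the last term is $O(1/L)$. By \eqref{eq:corners},
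\[
L^2\sum_cd_c=\Big(\frac{L^2}2\Lambda\Big)*w''*H=(w*H)''+O(1/L)
\]
uniformly, because $\frac{L^2}2\Lambda$ is a probability density supported in $[-1/L,1/L]$ and $H$ is $1$-Lipschitz.

Next, \eqref{eq:good} and Lemma \ref{lem:heat} give $\partial_t\Phi_0=-2\int Z^+\partial_tF=-\int Z^+\partial_u^2F$. We add the two estimates, use $\int Z^+\le2U\ell$, and integrate by parts:
\[
(\partial_t+\LL)\Phi_0\le\int_{I(t)}Z^+Z''\,\dd u+O(1/L)=-\int_{\{Z>0\}}(Z')^2\,\dd u+O(1/L).
\]
This proves \eqref{eq:drift}.

\subsubsection{Conclusion}

Let $\zeta=\inf\{t\le t_f:\Phi(A_t,t)\ge\ell^3/6\}$, with $\inf\emptyset=\infty$. By right-continuity, Dynkin's formula and \eqref{eq:drift},
\[
\frac{\ell^3}6\,\bbP(\zeta\le t_f)\le\bbE\,\Phi(A_{\zeta\wedge t_f},\zeta\wedge t_f)\le\frac{Ct_f}L.
\]
On the event $\{\zeta=\infty\}$, \eqref{eq:good} gives $A_t\subset\widetilde\DD(t)\subset\DD^{(\eta)}(t)$ for all $t\le t_f$. \qed

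\subsection{Lower bound: proof of Proposition \ref{prop:lower}}\label{sec:lower}

We exhibit a subset of $A_t$ that loses area at rate $2$, as $\DD(t)$ does. By the upper bound, it must then fill $\DD(t)$.

Let $\rho>0$ be a lower bound for $1/k$ on $\T\times[0,T]$. Decreasing $\delta$ only strengthens the statement, so we assume $\delta\le\rho/10$.

\subsubsection{Counting corners}

Call a droplet \emph{orthoconvex} if each of its rows and columns is an interval of cells, possibly empty. Call it \emph{pruned} if each of its cells has at least two neighbors in it. Call a cell \emph{flippable} if its flip rate is positive.

\begin{lemma}\label{lem:four}
The following holds for $L$ large, uniformly in $t\le T$. Let $K$ be a pruned orthoconvex droplet such that
\begin{equation}\label{eq:sandwich}
\DD^{(-\delta)}(t)\subset K\subset\DD^{(\delta)}(t).
\end{equation}
Then every flippable cell has exactly one horizontal and one vertical neighbor in $K$. There are exactly four more flippable cells inside $K$ than outside.
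\end{lemma}

\begin{proof}
Let $G=\DD^{(-2\delta)}(t)$. This set is convex and $G+\B_\delta\subset K$. By (B1), any $z\in K$ is within distance $\rho+\delta$ of the center of a disc of radius $\rho$ contained in $\DD(t)$. The concentric disc of radius $\rho-2\delta$ lies in $G$, and $(\rho+\delta)/\sqrt2\le\rho-2\delta$. Therefore
\begin{equation}\label{eq:cross}
\text{for each $z\in K$, the horizontal or the vertical line through $z$ meets $G$.}
\end{equation}

Let $\Delta$ be a horizontal grid line with cells of $K$ on both sides. We claim that at least two columns of $K$ cross $\Delta$. If $\Delta$ meets $G$, then $K$ contains a disc of radius $\delta$ centered on $\Delta$, and the claim holds for large $L$. Otherwise $G$ lies on one side of $\Delta$, say below. Since $K$ is pruned, its top row has at least two cells. By \eqref{eq:cross}, the vertical lines through their centers meet $G$. The corresponding columns of $K$ thus have cells on both sides of $\Delta$, and they cross it because they are intervals. This proves the claim. The same holds with rows and columns exchanged.

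The droplet $K$ has more than one row and more than one column. By the claim, its non-empty rows are consecutive, any two adjacent ones overlap along at least two cells, and likewise for columns. So each cell of $K$ has at least one horizontal and one vertical neighbor in $K$. If it is flippable, it has no others. By orthoconvexity, a cell outside $K$ has at most one horizontal and one vertical neighbor in $K$. If it is flippable, it has both. This is the first assertion.

Since $K$ is a stack of overlapping intervals, $\partial K$ is a simple closed polygon. Each flippable cell has exactly two sides on $\partial K$, and these sides meet at a corner of the polygon. The corner is convex if the cell is in $K$ and concave otherwise. Conversely, the cell filling the right angle at a corner has two sides on $\partial K$, so it is flippable. The total turning of $\partial K$ is $2\pi$, so convex corners outnumber concave ones by four.
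\end{proof}

\subsubsection{The pruned dynamics}

To \emph{prune} a droplet, delete cells having at most one neighbor in it, one at a time, until no such cell is left. In an orthoconvex droplet, such a cell is at an end of both its row and its column, and is alone in at least one of them. Each deletion therefore preserves orthoconvexity and empties a row or a column.

Let $K_0$ be obtained by pruning $A_0$, which is orthoconvex because $\DD$ is convex. Let $K_t$ evolve with the same clocks and coins as $A_t$, and prune it after every update. By Section \ref{sec:graph}, $K_t\subset A_t$ for all $t$. Let $\tau$ be the infimum of the times $t\le T$ at which $K_t$ violates \eqref{eq:sandwich}, with $\tau=T$ if there are none.

In the situation of Lemma \ref{lem:four}, a flip adds or removes a cell at an end of a non-empty row and of a non-empty column. By induction on the updates, $K_t$ is orthoconvex for all $t\le\tau$, and no empty row or column becomes non-empty up to that time. So pruning removes only $O(L)$ cells during $[0,\tau]$, whose total area is $O(1/L)$.

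Let $X_t$ be the net area gained by $K$ through flips up to time $t$, not counting pruning. Before $\tau$, each flippable cell flips at rate $L^2/2$ and changes $X$ by $\pm L^{-2}$. By Lemma \ref{lem:four},
\[
M_t=X_{t\wedge\tau}+2(t\wedge\tau)
\]
is a martingale. Each of the $O(L)$ non-empty rows accounts for at most four flippable cells, so $\bbE M_T^2=O(L\cdot L^2\cdot L^{-4})=O(1/L)$. Since $\Area(A_0)\to\Area(\DD)$, \eqref{eq:area} now shows that
\begin{equation}\label{eq:samearea}
\Area(K_\tau)-\Area(\DD(\tau))=M_T+o(1)\longrightarrow0\quad\text{in probability.}
\end{equation}

\subsubsection{Conclusion}

Choose $\eta\le\delta$ such that $\Area(\DD^{(\eta)}(t)\setminus\DD(t))\le\delta^2/10$ for all $t$. This is possible because the perimeters of the convex sets $\DD(t)$ are bounded. We work on the event of Proposition \ref{prop:upper}, where $K_t\subset A_t\subset\DD^{(\eta)}(t)$ for all $t\le T$.

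Suppose that $\DD^{(-\delta)}(t)\not\subset K_t$ for some $t\le T$. This inclusion then fails at time $\tau$ itself, because $\DD^{(-\delta)}(t)$ decreases and $K_t$ is a right-continuous step process. Pick $z\in\DD^{(-\delta)}(\tau)\setminus K_\tau$ and a cell containing $z$, and let $m=\lfloor\delta L/2\rfloor$.

By orthoconvexity, one of the two horizontal runs of $m$ cells starting at this cell contains no cell of $K_\tau$. For each cell of that run, the same is true of one of the two vertical runs of $m$ cells starting there. This gives $m^2$ cells that are missing from $K_\tau$, and all of them lie in $z+Q_{\delta/2}\subset\DD(\tau)$. For large $L$ their total area is at least $\delta^2/5$, so
\[
\Area(K_\tau)\le\Area(\DD^{(\eta)}(\tau))-\delta^2/5\le\Area(\DD(\tau))-\delta^2/10.
\]
By \eqref{eq:samearea}, the probability of this tends to zero. Hence w.h.p.\ $\DD^{(-\delta)}(t)\subset K_t\subset A_t$ for all $t\le T$. \qed

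\section{Proof of Theorem \ref{th:flow}: construction of the flow}\label{sec:flow}

\subsection{A flow of polygons}

Let $n$ be large, $\varphi=2\pi/n$ and $\T_n=\varphi\Z/2\pi\Z$. The discrete counterpart of $f''+f$ is
\[
Jf(\theta)=f(\theta)+\frac{f(\theta+\varphi)-2f(\theta)+f(\theta-\varphi)}{2-2\cos\varphi}.
\]
The operator $J$ is symmetric on $\T_n$, fixes constants, and annihilates $\cos$ and $\sin$. If $Jf>0$ on $\T_n$, the lines $\{z\cdot v(\theta)=f(\theta)\}$, $\theta\in\T_n$, bound a convex $n$-gon. Its side with normal $v(\theta)$ has length $2\tan(\varphi/2)\,Jf(\theta)$.

Let $h_0$ and $k_0$ be the support function and the curvature of $\DD$. Two integrations by parts give
\begin{equation}\label{eq:average}
Jh_0(\theta)=\int_{-\varphi}^{\varphi}\frac{\sin(\varphi-|s|)}{2-2\cos\varphi}\,\frac{\dd s}{k_0(\theta+s)},
\end{equation}
which is a weighted average of $1/k_0$. Consider the ordinary differential system
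\begin{equation}\label{eq:ode}
\partial_th_n=-g,\qquad g:=\frac a{Jh_n},\qquad h_n(\cdot,0)=h_0\quad\text{on }\T_n,
\end{equation}
on its maximal interval of existence in the open set $\{Jh_n>0\}$. It defines a decreasing family of polygons $P_n(t)$, with $P_n(0)$ circumscribed about $\DD$. Summing speed times length over the sides, we find
\begin{equation}\label{eq:polyarea}
\frac{\dd}{\dd t}\Area(P_n(t))=-2\tan(\varphi/2)\sum_{\theta\in\T_n}a(\theta),
\end{equation}
a constant that tends to $-2$ as $n\to\infty$.

\begin{lemma}\label{lem:apriori}
There is $c>0$, depending only on $\DD$, with the following property. For each $T<t_f$ there is $C$ such that, for all large $n$, the solution of \eqref{eq:ode} exists on $[0,T]$ and satisfies
\[
c\le g\le C,\qquad|g(\theta+\varphi,t)-g(\theta,t)|\le C\varphi.
\]
\end{lemma}

\begin{proof}
At $t=0$ the bounds follow from \eqref{eq:average}, since $a$ and $k_0$ are positive and Lipschitz. By \eqref{eq:ode},
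\begin{equation}\label{eq:g}
\partial_tg=\frac{g^2}a\,Jg.
\end{equation}

\emph{Lower bound.} Where $g(\cdot,t)$ is minimal we have $Jg\ge g>0$. So $\min_\theta g$ is non-decreasing in time.

\emph{Upper bound.} Let $t_1\le T$ belong to the interval of existence. For large $n$, \eqref{eq:polyarea} gives $\Area(P_n(t_1))\ge t_f-T$. The perimeters are bounded, and the inradius of a convex polygon is at least its area divided by its perimeter. So $P_n(t_1)$ contains a disc of radius $2b$, with $b>0$ independent of $n$ and $t_1$. Move the origin to the center of this disc, which does not affect $g$. Then $2b\le h_n\le\operatorname{diam}P_n(0)$ on $[0,t_1]$.

Following \cite{Tso}, consider a point of $\T_n\times[0,t_1]$ at which $W=g/(h_n-b)$ attains its maximum $W^*$, and suppose that its time is positive. We have $g\le W^*(h_n-b)$ everywhere, with equality at this point. There, $Jg\le W^*J(h_n-b)=W^*(a/g-b)$, and hence
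\[
0\le\partial_t\log W=\frac ga\,Jg+\frac g{h_n-b}\le W^*\Big(2-\frac{bg}a\Big).
\]
So $g\le2a/b\le1/b$ at this point, and $W^*\le b^{-2}$. If instead the maximum is attained at time zero, then $W^*\le\max g(\cdot,0)/b$. In both cases $g\le W^*\operatorname{diam}P_n(0)\le C$ on $[0,t_1]$.

Thus $h_n$ stays in a compact subset of $\{Jh_n>0\}$, and the solution exists on all of $[0,T]$.

\emph{Lipschitz bound.} Let $q(\theta)=(g(\theta+\varphi)-g(\theta))/\varphi$. Equation \eqref{eq:g} reads
\[
\partial_tg(\theta)=\frac{\varphi\,g(\theta)^2}{(2-2\cos\varphi)\,a(\theta)}\,\big(q(\theta)-q(\theta-\varphi)\big)+\frac{g(\theta)^3}{a(\theta)}.
\]
If $q$ is maximal at $\theta$, the first term is non-negative at $\theta$ and non-positive at $\theta+\varphi$. Since $g$ is bounded and $1/a$ is Lipschitz, it follows that
\[
\partial_tq(\theta)\le\frac1\varphi\Big(\frac{g^3}a(\theta+\varphi)-\frac{g^3}a(\theta)\Big)\le C\,(1+|q(\theta)|).
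\]
In the same way $\partial_tq\ge-C(1+|q|)$ where $q$ is minimal. Gronwall's lemma then bounds $\max_\theta|q|$ on $[0,T]$, uniformly in $n$.
\end{proof}

\subsection{Existence and regularity}

Extend $h_n(\cdot,t)$ to $\T$ as the support function of $P_n(t)$. These functions are uniformly bounded and uniformly Lipschitz in $\theta$. By Lemma \ref{lem:apriori} they are also uniformly Lipschitz in $t\le T$, for each $T<t_f$. Along a subsequence they therefore converge locally uniformly on $\T\times[0,t_f)$. The limit $h(\cdot,t)$ is the support function of a convex set $\DD(t)$, with $\DD(0)=\DD$, and \eqref{eq:polyarea} gives \eqref{eq:area}.

Let $\varrho_n(\cdot,t)$ be the piecewise linear interpolation of $Jh_n=a/g$. For a smooth function $f$ on $\T$,
\[
\varphi\sum_{\T_n}f\varrho_n=\varphi\sum_{\T_n}h_n\,Jf\longrightarrow\int_\T h\,(f''+f).
\]
By Lemma \ref{lem:apriori}, the functions $\varrho_n(\cdot,t)$, $t\le T$, are uniformly Lipschitz and take values in $[1/(4C),1/(2c)]$. So for each $t$ they converge uniformly to $\varrho(\cdot,t):=h''+h$, which obeys the same bounds. Moreover, $\varrho(\cdot,t)$ is continuous in $t$ as a distribution. By the Lipschitz bound it is then continuous in $t$ for the uniform norm.

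Thus $h(\cdot,t)$ is $C^2$, and $k=1/\varrho$ has all the properties stated in the theorem. Dominated convergence in the integrated form of \eqref{eq:ode} yields
\[
h(\theta,t)=h_0(\theta)-\int_0^ta(\theta)k(\theta,s)\,\dd s.
\]
Since $k$ is continuous, this is \eqref{eq:flow}.

As $t\uparrow t_f$, the sets $\DD(t)$ decrease to a non-empty compact set of zero area. By (B2), each $\DD(t)$ is an intersection of discs of radius $R=1/(2c)$, and hence so is the limit. If the limit contained two distinct points, it would contain the intersection of all discs of radius $R$ containing both. That intersection is a lens of positive area. So the limit is a single point.

\subsection{Uniqueness}

Let $\hat h$ and $\hat k$ describe another solution $\widehat\DD(t)$ on $[0,T]$, with $T<t_f$. These sets decrease, so $\hat h$ is uniformly Lipschitz in $\theta$, and therefore jointly continuous.

Let $\rho>0$ be a lower bound for $1/k$ on $\T\times[0,T]$. For $|s|\le\rho/2$, the function $h+s$ is the support function of a convex set. Its curvature $k/(1+sk)$ differs from $k$ by at most $2|s|/\rho^2$. Put $s(t)=\gep e^{2t/\rho^2}$, with $\gep>0$ so small that $s(T)\le\rho/2$.

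Suppose that $|\hat h-h|$ reaches $s(t)$ for a first time $t\in(0,T]$, at an angle $\theta$. If $\hat h=h+s$ there, then $\widehat\DD(t)$ touches the set with support function $h+s$ from inside, at the point with normal $v(\theta)$. So $\hat k\ge k-2s/\rho^2$ at $(\theta,t)$, and
\[
\partial_t(\hat h-h)=a\,(k-\hat k)\le s/\rho^2<s'(t).
\]
This is impossible at a first contact. If $\hat h=h-s$ there, then the set with support function $h-s$ touches $\widehat\DD(t)$ from inside. So $\hat k\le k+2s/\rho^2$, and the same contradiction follows for $h-\hat h$. Letting $\gep\to0$ gives $\hat h=h$, which completes the proof of Theorem \ref{th:flow}. \qed

\end{document}
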